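\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dimension-free embedding of $A_\infty$ into $A_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $A_\infty$ weight on $\R^n$ belongs to a class $A_p$ whose index and
constant are bounded in terms of the Fujii--Wilson constant alone, independently of $n$.
For flat weights one can take $p=1+\tau([w]_{A_\infty}-1)$ with an absolute constant $\tau$,
and our bounds for $p$ and $\log[w]_{A_p}$ are optimal up to absolute factors. This removes
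all dependence on the dimension from a theorem of Claros and Rela. We also obtain a
dimension-free John--Nirenberg inequality for the logarithm of a flat weight, and give an
application to Poincar\'e--Sobolev inequalities.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This article studies the role of the dimension in the embedding of $A_\infty$ into the
classes $A_p$. A weight is a locally integrable function on $\R^n$ that is positive almost
everywhere. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and
we write $w(E)=\int_Ew$ and $w_E=\fint_Ew=w(E)/|E|$. For $1<p<\infty$, with $p'=p/(p-1)$,
the Muckenhoupt constant is
\[
 [w]_{A_p}=\sup_Q\, w_Q\Big(\fint_Q w^{-\frac1{p-1}}\Big)^{p-1}.
\]
It does not increase with $p$. The union $A_\infty$ of the classes $A_p$ consists of the
weights with finite Fujii--Wilson constant \cite{Fu,Wil,HP},
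\[
 [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
\]
where $M$ is the uncentered maximal operator over cubes. This quantity equals $1$ for
constant weights and exceeds $1$ for all others. Weights for which it is close to $1$ are
called \emph{flat}.

Hagelstein and Parissis \cite[Theorem 1.3]{HaP} showed that $w\in A_p$ when
$p>e^{c_n[w]_{A_\infty}}$; see \cite{BR} for related sharp results on the line. Claros and
Rela \cite[Theorem 1.1]{CR} found the right behavior for flat weights: if
$\delta=[w]_{A_\infty}-1\le c_n$, then $w\in A_p$ for $p=1+\tau_n\delta$, and
$[w]_{A_p}\le e^{\tau_n'\delta}$. These appear to be the best bounds available in $\R^n$,
and all their constants depend on $n$. The proof in \cite{CR} loses a factor $2^n$ in a
reverse weak type estimate, and it also relies on the John--Nirenberg inequality. To our
knowledge it is still open whether that inequality holds on cubes with constants
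independent of $n$; see \cite{Wik,CSS,SZ}.

We show that the embedding is nevertheless dimension-free. Below, an \emph{absolute}
constant is one that depends on no parameter, and in particular not on $n$.

\begin{theorem}\label{thm:flat}
There is an absolute constant $\tau\ge1$ with the following property. Let $n\ge1$ and
$w\in A_\infty(\R^n)$, and suppose that $\delta=[w]_{A_\infty}-1$ satisfies
$0<\delta\le1/\tau$. Then $w\in A_p$ for every $p\ge1+\tau\delta$, and
\[
 [w]_{A_p}\le\exp(\tau^2\delta^2p').
\]
In particular, $[w]_{A_p}\le e^{2\tau\delta}$ for $p=1+\tau\delta$.
\end{theorem}

No smallness assumption is needed for a bound that is uniform in $n$.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that every nonconstant $w\in A_\infty(\R^n)$ belongs
to $A_p$ for
\begin{equation}\label{eq:index}
 p=\exp\Big(C\big([w]_{A_\infty}-1\big)\min\big\{n,\,e^{C[w]_{A_\infty}}\big\}\Big),
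\end{equation}
and $[w]_{A_p}\le e^{p-1}$.
\end{theorem}

The first term in the minimum gives the theorem of \cite{HaP} with $c_n=Cn$. The second
gives an index that does not involve $n$. Power weights provide lower bounds.

\begin{proposition}\label{prop:power}
Let $n\ge1$, $a>0$, $w(x)=|x_1|^a$ and $\delta=[w]_{A_\infty}-1$. Then
$\delta\le4\log(1+a)$. Consequently $w\notin A_p$ for $1<p\le e^{\delta/4}$. If $a\le1$,
then also $[w]_{A_p}\ge\exp(\delta^2p'/96)$ for all $p>1$.
\end{proposition}

Thus both the range of $p$ and the bound in Theorem \ref{thm:flat} are optimal in every
dimension, apart from the value of $\tau$. Letting $a\to\infty$ disproves the conjecture in
\cite[Remark 4.4]{CR} that $p$ can be taken of order $C_n[w]_{A_\infty}$. Exponential
growth was already anticipated in the introduction of \cite{HaP}.

\begin{remark}
The quantity $\log p$ in \eqref{eq:index} has the optimal order when either
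$[w]_{A_\infty}$ or $n$ stays bounded. When both are large, the factor
$\min\{n,e^{C[w]_{A_\infty}}\}$ separates it from the lower bound. We expect that this
factor can be removed, but we have not proved it. Our absolute constants are very large,
and we have not tried to optimize them.
\end{remark}

Theorem \ref{thm:flat} comes from the following estimate for $\log w$, which may be
compared with \cite[Theorem 1.3]{CR}.

\begin{theorem}\label{thm:log}
There is an absolute constant $\tau\ge1$ such that, if $0<\delta=[w]_{A_\infty}-1\le1$,
then for every cube $Q$
\[
 \fint_Q\exp\Big(\frac{|\log w-(\log w)_Q|}{\tau\delta}\Big)\le2 .
\]
In particular, $\|\log w\|_{\operatorname{BMO}}\le\tau\delta$.
\end{theorem}

As an application, the Poincar\'e--Sobolev inequality of \cite[Theorem 1.4]{CR} holds under
a restriction on $[w]_{A_\infty}$ that is independent of $n$.

\begin{corollary}\label{cor:PS}
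Let $1<p<n$ and $p^*=\frac{np}{n-p}$. Let $w\in A_\infty(\R^n)$ be nonconstant, let $\rho$
be the right-hand side of \eqref{eq:index}, and assume that $\rho\le p$. Define $p_w^*$ by
$\frac1p-\frac1{p_w^*}=\frac1{n\rho}$. Then, for every cube $Q$ and every Lipschitz
function $f$,
\[
 \Big(\frac1{w(Q)}\int_Q|f-f_Q|^{p^*_w}w\Big)^{1/p_w^*}
 \le c_n\,p^*\,\ell(Q)\Big(\frac1{w(Q)}\int_Q|\nabla f|^pw\Big)^{1/p}.
\]
\end{corollary}

Wik \cite{Wik} avoided the factor $2^n$ in stopping time arguments by halving one side of a
cube at a time. The rectangles that arise are called false cubes. The difficulty is that
our hypothesis concerns only true cubes, and Wik's passage from true to false cubes costs a
factor of order $\sqrt n$ for general BMO functions. Our main step, Proposition
\ref{prop:false}, makes this passage for $A_\infty$ weights at a cost independent of $n$.
It uses the fact that the cubes in the definition of $M$ can be displaced in all coordinate
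directions at once.

\subsection*{Outline of the paper}
Section \ref{sec:shift} compares the weight of a cube with that of its translates, and
Section \ref{sec:false} carries out the passage to false cubes. In Section \ref{sec:log} we
estimate the entropy and the negative powers of $w$, and prove Theorem \ref{thm:log}.
Section \ref{sec:main} contains the proofs of the embedding theorems and of Proposition
\ref{prop:power}. Corollary \ref{cor:PS} is proved in Section \ref{sec:PS}.

\section{From $A_\infty$ to translation estimates}\label{sec:shift}

For $x\in Q$, let $M_Qw(x)$ be the supremum of $w_S$ over the cubes $S$ with
$x\in S\subset Q$. In Sections \ref{sec:shift}--\ref{sec:log}, $w$ is a weight and $K\ge1$
is a number such that
\begin{equation}\label{eq:FW}
 \int_QM_Qw\le Kw(Q)\qquad\text{for every cube }Q.
\end{equation}
This holds with $K=[w]_{A_\infty}$, since $M_Qw\le M(w\chi_Q)$. We fix the parameters
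\[
 L=256^K,\qquad q=1+\frac1{144L},\qquad r=1+\frac1{64q'}.
\]
They depend only on $K$, and $1<r<q<2$, $q'>100$. We write $|d|_1$ and $\dist_1$ for the
$\ell^1$ norm and distance in $\R^n$.

We recall a standard consequence of \eqref{eq:FW}. Let $\mathcal S$ be a \emph{sparse}
family of subcubes of $Q$, meaning that there are pairwise disjoint sets $E_S\subset S$
with $|E_S|\ge|S|/2$. Then
\begin{equation}\label{eq:sparse}
 \sum_{S\in\mathcal S}w(S)\le2\sum_{S\in\mathcal S}w_S|E_S|\le2\int_QM_Qw\le2Kw(Q).
\end{equation}

\begin{lemma}\label{lem:test}
Let $\Phi\ge0$ satisfy $\Phi_Q=1$, and let $A\ge2$. Suppose that
$\Phi_S\le A\Phi_{\widehat S}$ for every proper dyadic subcube $S$ of $Q$, where
$\widehat S$ is the parent of $S$. Then
\[
 \int_Qw\log^+\Phi\le2K\log(2A)\,w(Q).
\]
\end{lemma}

\begin{proof}
For $k\ge0$, let $\mathcal S_k$ consist of the maximal dyadic subcubes with
$\Phi_S>(2A)^k$, and let $\Omega_k$ be their union. If $S\in\mathcal S_k$, then
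$\Phi_S\le A(2A)^k$, and hence
$|S\cap\Omega_{k+1}|\le(2A)^{-k-1}\int_S\Phi\le|S|/2$. So $\bigcup_k\mathcal S_k$ is
sparse. Since $\log^+\Phi\le\log(2A)\sum_{k\ge0}\chi_{\Omega_k}$ almost everywhere, the
claim follows from \eqref{eq:sparse}.
\end{proof}

The choice $\Phi=w/w_Q$, $A=2^n$ shows that $w\log^+w$ is locally integrable. The point of
the next proof is that a sum of nonnegative functions of one variable allows $A=2$.

\begin{lemma}\label{lem:shift}
For every cube $Q$ and every $d\in\R^n$,
\[
 w(Q+d)\ge2^{-1-L|d|_1/\ell(Q)}\,w(Q).
\]
\end{lemma}

\begin{proof}
Suppose first that $0<\varepsilon:=|d|_1/\ell(Q)\le1/L$. The set $Q\setminus(Q+d)$ is
covered by slabs $E_1,\dots,E_n\subset Q$, where $E_i$ restricts only the $i$th coordinate
and $|E_i|/|Q|=|d_i|/\ell(Q)$. Lemma \ref{lem:test} applies to
$\Phi=\varepsilon^{-1}\sum_i\chi_{E_i}$ with $A=2$. As $\Phi\ge L$ on the slabs and
$\log L=4K\log4$, we obtain $w(Q\setminus(Q+d))\le w(Q)/2$. Hence $w(Q+d)\ge w(Q)/2$. A
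general translation is a composition of $\lceil L|d|_1/\ell(Q)\rceil$ translations of this
kind.
\end{proof}

\section{From cubes to false cubes}\label{sec:false}

All norms on finite sets are taken with respect to the uniform probability, unless another
measure is indicated. We begin with an estimate inside a true cube. Its proof adapts the
induction on coordinates used for infimum convolution inequalities by Maurey \cite{Ma} and
Talagrand \cite{Ta}.

\begin{lemma}\label{lem:cube}
Divide a cube $R$ into $4^n$ congruent cubes $c$. For each $c$, let $S(c)$ be a cube with
$c\subset S(c)\subset R$. Then
\[
 \Big(4^{-n}\sum_cw_{S(c)}^q\Big)^{1/q}\le2Kw_R .
\]
\end{lemma}

\begin{proof}
We may assume that $R=[0,4]^n$. For a nonnegative function $a$ on the set of cubes $c$, put
$a^*(x)=\max_ca(c)2^{-L\dist_1(x,c)}$. We claim that
\begin{equation}\label{eq:infconv}
 \|a\|_q\le\fint_Ra^*.
\end{equation}

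Let $n=1$, and normalize so that $\max a=1$ and $\min a=1-s$. There are adjacent intervals
$c,\tilde c$ with $a(c)-a(\tilde c)\ge s/3$. On the part of $\tilde c$ within distance
$s/(6L)$ of $c$ we have $a^*\ge a(c)-s/6\ge a(\tilde c)+s/6$. Since $a^*\ge a$ elsewhere,
\[
 \fint_Ra^*\ge\|a\|_1+\frac{s^2}{144L}=\|a\|_1+(q-1)s^2.
\]
On the other hand, $\|a\|_2^2\le\|a\|_1^2+s^2/4$ and $\|a\|_1\ge1/4$, so
$\|a\|_2\le\|a\|_1+s^2/2$. H\"older's inequality with $\theta=2/q'\le2(q-1)$ gives
\[
 \|a\|_q\le\|a\|_1^{1-\theta}\|a\|_2^\theta\le(1-\theta)\|a\|_1+\theta\|a\|_2
 \le\|a\|_1+(q-1)s^2 .
\]
This proves \eqref{eq:infconv} for $n=1$. For $n>1$, write $x=(x_1,x')$ and
$c=c_1\times c'$. The average of a maximum is at least the maximum of the averages, so by
induction
\[
 \fint a^*(x_1,x')\,dx'\ge\max_{c_1}2^{-L\dist(x_1,c_1)}\|a(c_1,\cdot)\|_q .
\]
Averaging in $x_1$ and using the case $n=1$ proves \eqref{eq:infconv}.

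Now take $a(c)=w_{S(c)}$. Given $x\in R$ and $c$, move each side of $S(c)$ by the least
amount that makes it contain the corresponding coordinate of $x$. The resulting cube
$S(c)+d$ contains $x$ and lies in $R$, and $|d|_1\le\dist_1(x,c)$. As $\ell(S(c))\ge1$,
Lemma \ref{lem:shift} shows that $a^*\le2M_Rw$. We conclude by \eqref{eq:infconv} and
\eqref{eq:FW}.
\end{proof}

A \emph{false cube} is a product $P$ of intervals whose lengths belong to $\{\ell,2\ell\}$
for some $\ell>0$, with at least one length equal to $2\ell$. Every cube is a false cube.
Halving all the long sides divides $P$ into cubes of side $\ell$, which we call its
\emph{tiles}. Halving only the first long side divides $P$ into two false cubes, its
\emph{children}. By repeating the latter operation we obtain the \emph{descendants} of $P$.
They are nested or have disjoint interiors, and Lebesgue's differentiation theorem holds
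along them.

\begin{proposition}\label{prop:false}
Let $\kappa=\min\{n,\,r'(q'+3)\log(2K)\}$. If $P$ is a false cube with tiles $T$, then
\[
 \sum_Tw(T)\log\frac{w_T}{w_P}\le\kappa\,w(P).
\]
\end{proposition}

To prove this we may assume that $P=J_1\times\dots\times J_n$, where each $J_i$ is $[0,4]$
or $[0,8]$, and that the tiles have side $4$. A \emph{cell} is a unit cube with integer
vertices. A cell of $J_i$ is labelled by $(v_i,z_i)$, where $v_i$ tells which of $[0,4]$
and $[4,8]$ contains it, and $z_i\in\{1,2,3,4\}$ is its position there. Functions of the
cells are identified with step functions.

Consider pairs $(R_i,\nu_i)$, where $R_i\subset J_i$ is an interval and $\nu_i$ is a
probability on its cells. Such a pair is \emph{admissible} in the following two cases:
\begin{itemize}
\item $R_i$ is $[0,4]$ or $[4,8]$, and $\nu_i$ is uniform;
\item $R_i=[2,6]$, and the masses of its cells, from left to right, are
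$\frac18(2,3,2,1)$ or $\frac18(1,2,3,2)$.
\end{itemize}
An admissible pair $(R,\nu)$ in $P$ is a product of such pairs. Note that $R$ is then a
true cube. We introduce the mixed quasi-norms
\[
 X_i(F)=\big\|\|F\|_{L^{1/2}_{z_i}}\big\|_{L^r_{v_i}},\qquad
 Y_i(F)=\big\|\|F\|_{L^{q}_{z_i}}\big\|_{L^1_{v_i}},
\]
and their compositions $X=X_1\cdots X_n$ and $Y=Y_1\cdots Y_n$, with the last coordinate
innermost. We shall use Minkowski's inequality in the form
\begin{equation}\label{eq:Mink}
 \big\|\|F\|_{L^\alpha_x}\big\|_{L^\beta_y}\le\big\|\|F\|_{L^\beta_y}\big\|_{L^\alpha_x},
 \qquad0<\alpha\le\beta.
\end{equation}
That is, moving a larger exponent inward can only increase a mixed norm. Tensorization by
means of \eqref{eq:Mink} is familiar from the work of Bonami \cite{Bo} and Beckner
\cite{Be}.

\begin{lemma}\label{lem:tensor}
Let $F,G\ge0$ be functions on the cells of $P$. If $\|F\|_{L^q(\nu)}\le G_R$ for every
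admissible pair $(R,\nu)$, then $X(F)\le Y(G)$.
\end{lemma}

\begin{proof}
Let $n=1$. If $P=[0,4]$, then $\|F\|_{1/2}\le\|F\|_q\le\|G\|_1\le\|G\|_q$, as required. So
let $P=[0,8]$. By symmetry we may write the $L^{1/2}$ quasi-norms of $F$ on the left and
right tiles as $a(1+s)$ and $a(1-s)$, with $a\ge0$ and $0\le s\le1$. Put $t=s/(8q')$.

The hypothesis implies $\int F\,d\nu\le G_R$. Add these inequalities for the two tiles,
each with coefficient $(1-t)/2$, and for the pair $([2,6],\frac18(2,3,2,1))$, with
coefficient $t$. The result is $(F\varphi)_P\le(G\psi)_P$, where the values of $\varphi$
and $\psi$ on the eight cells are
\begin{align*}
 \varphi&=(1-t,\ 1-t,\ 1+t,\ 1+2t\mid 1+t,\ 1,\ 1-t,\ 1-t),\\
 \psi&=(1-t,\ 1-t,\ 1+t,\ 1+t\mid 1+t,\ 1+t,\ 1-t,\ 1-t).
\end{align*}
On each tile, $\|\psi\|_{q'}\le(\cosh q't)^{1/q'}\le e^{q't^2/2}$. By H\"older's
inequality,
\[
 (G\psi)_P\le e^{q't^2/2}\,Y(G).
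\]
Since $1/(1+y)\le1-y+2y^2$ for $y\ge-1/2$, the averages of $1/\varphi$ on the left and
right tiles are at most $1-\frac t4+\frac72t^2$ and $1+\frac t4+\frac72t^2$, respectively.
On each tile, the Cauchy--Schwarz inequality gives
$\|F\varphi\|_1\ge\|F\|_{1/2}/\|1/\varphi\|_1$. Using $1/x\ge2-x$, we find
\[
 (F\varphi)_P\ge a\Big(1+\frac{st}4-\frac72t^2\Big).
\]
With $y=s^2/q'\le1/100$, these estimates yield
\[
 Y(G)\ge a\Big(1+\frac y{32}-\frac y{1000}\Big)\Big(1-\frac y{128}\Big)
 \ge a\Big(1+\frac y{64}\Big)=a\big(1+(r-1)s^2\big).
\]
The function $\alpha\mapsto\frac12((1+s)^\alpha+(1-s)^\alpha)$ is convex, and equals $1$ at
$\alpha=1$ and $1+s^2$ at $\alpha=2$. Therefore
$X(F)\le a(1+(r-1)s^2)^{1/r}\le Y(G)$.

Let now $n>1$, and put $X'=X_2\cdots X_n$ and $Y'=Y_2\cdots Y_n$. Fix an admissible pair
$(R_1,\nu_1)$ in $J_1$. The functions $\widetilde F=\|F\|_{L^q(\nu_1)}$ and
$\widetilde G=\fint_{R_1}G\,dx_1$ of the remaining coordinates satisfy the hypothesis in
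dimension $n-1$. All exponents in $X'$ are at most $q$, and all exponents in $Y'$ are at
least $1$. Hence \eqref{eq:Mink} and the induction hypothesis give
\[
 \|X'(F)\|_{L^q(\nu_1)}\le X'(\widetilde F)\le Y'(\widetilde G)\le\fint_{R_1}Y'(G)\,dx_1.
\]
It remains to apply the case $n=1$ to $X'(F)$ and $Y'(G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:false}]
The bound with $n$ in place of $\kappa$ follows from $w_T\le2^nw_P$. For the other bound,
let $g(c)=w_c$ on the cells $c$ of $P$. If $S$ is a cube of side $2$ or $4$ made of cells,
then
\begin{equation}\label{eq:local}
 \Big(\fint_Sg^q\Big)^{1/q}\le2Kw_S .
\end{equation}
This is Lemma \ref{lem:cube} for $S$, when each of the $4^n$ subcubes of $S$ is assigned
the cell that contains it.

Let $(R,\nu)$ be admissible, and number the cells of $R_i$ by $1,2,3,4$. To these cells we
assign, in order, the following intervals of length two, each named by the cells it
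contains:
\[
\begin{array}{ll}
 12,\ 12,\ 34,\ 34&\text{if $\nu_i$ is uniform},\\
 12,\ 12,\ 23,\ 34&\text{if }\nu_i=\frac18(2,3,2,1),\\
 12,\ 23,\ 34,\ 34&\text{if }\nu_i=\frac18(1,2,3,2).
\end{array}
\]
In each case a cell lies in its interval, and $\nu_i$ is the average of the uniform
probabilities on the four intervals. Taking products, we assign to each cell $c$ of $R$ a
cube $S(c)$ of side $2$ with $c\subset S(c)\subset R$. By \eqref{eq:local} and Lemma
\ref{lem:cube},
\[
 \int g^q\,d\nu=4^{-n}\sum_c\fint_{S(c)}g^q\le(2K)^q\,4^{-n}\sum_cw_{S(c)}^q
 \le(2K)^{2q}w_R^q .
\]
Since $w_R=g_R$, Lemma \ref{lem:tensor} shows that $X(g)\le(2K)^2Y(g)$.

The variable $v=(v_1,\dots,v_n)$ labels the tiles of $P$, and $z=(z_1,\dots,z_n)$ labels
the cells of a tile. Reordering the variables by \eqref{eq:Mink}, and then applying
\eqref{eq:local} to the tiles, we get
\[
 \big\|\|g\|_{L_z^{1/2}}\big\|_{L_v^r}\le X(g)\le(2K)^2Y(g)
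 \le(2K)^2\big\|\|g\|_{L^q_z}\big\|_{L^1_v}\le(2K)^3w_P .
\]
On a tile $T$, H\"older's inequality with $\theta=(q-1)/(2q-1)$ and \eqref{eq:local} give
\[
 w_T=\|g\|_{L^1_z}\le\|g\|_{L^{1/2}_z}^\theta(2Kw_T)^{1-\theta}.
\]
As $(1-\theta)/\theta=q'$, this says that $w_T\le(2K)^{q'}\|g\|_{L^{1/2}_z}$. Thus
$\|w_T\|_{L^r_v}\le(2K)^{q'+3}w_P$. Finally, by Jensen's inequality,
\[
 \sum_T\frac{w(T)}{w(P)}\log\frac{w_T}{w_P}
 \le\frac1{r-1}\log\sum_T\frac{|T|}{|P|}\Big(\frac{w_T}{w_P}\Big)^r
 \le r'(q'+3)\log(2K).\qedhere
\]
\end{proof}

\section{Logarithm of an $A_\infty$ weight}\label{sec:log}

Let $\E(P)=\int_Pw\log(w/w_P)$. This entropy is finite and nonnegative. On the line it is
the quantity from which Beznosova and Reznikov \cite{BR} derive their $A_\infty$ estimates.

\begin{proposition}\label{prop:entropy}
Let $H=3K(\kappa+1)$. Then $\E(P)\le Hw(P)$ for every false cube $P$.
\end{proposition}

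\begin{proof}
Splitting $P$ into its tiles and using Proposition \ref{prop:false}, we have
\begin{equation}\label{eq:chain}
 \E(P)=\sum_Tw(T)\log\frac{w_T}{w_P}+\sum_T\E(T)\le\kappa w(P)+\sum_T\E(T).
\end{equation}
Given a cube $S$, select its maximal descendants $P$ with $w_P>2w_S$. They satisfy
$w_P\le4w_S$, their total measure is at most $|S|/2$, and $w\le2w_S$ almost everywhere
outside them. Let $\mathcal T(S)$ be the family of all their tiles. By \eqref{eq:chain},
\[
 \E(S)\le w(S)\log4+\sum_P\E(P)\le(\kappa+\log4)\,w(S)+\sum_{T\in\mathcal T(S)}\E(T).
\]
Fix a cube $Q$, and let $\mathcal S_0=\{Q\}$ and
$\mathcal S_{j+1}=\bigcup_{S\in\mathcal S_j}\mathcal T(S)$. These are families of true
cubes, and $\bigcup_j\mathcal S_j$ is sparse. Iterating the last inequality and using
\eqref{eq:sparse},
\[
 \E(Q)\le2K(\kappa+\log4)\,w(Q)+\sum_{T\in\mathcal S_j}\E(T).
\]
The last sum tends to zero as $j\to\infty$, because $\E(T)\le\int_T(1+w\log^+w)$ and the
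cubes of $\mathcal S_j$ have total measure at most $2^{-j}|Q|$. Inserting the resulting
bound for cubes into \eqref{eq:chain} gives
$\E(P)\le(\kappa+2K\kappa+2K\log4)w(P)\le Hw(P)$.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $\varepsilon=e^{-2H}/(16(L+2))$. Then, for every false cube $P$,
\[
 \fint_P\Big(\frac{w_P}w\Big)^\varepsilon\le2 .
\]
Moreover, $1+1/\varepsilon\le\exp(C_1K\min\{n,e^{C_1K}\})$ with an absolute constant $C_1$.
\end{proposition}

\begin{proof}
The last assertion follows from the definitions of $L,q,r,\kappa$ and $H$. Put
$\theta=e^{-2H}/4$. For $E\subset P$, Jensen's inequality on $E$ and on $P\setminus E$
gives
\[
 \frac{w(E)}{w(P)}\log\frac{|P|}{|E|}\le\frac{\E(P)}{w(P)}+\log2\le H+\log2 .
\]
Hence $w(E)\ge w(P)/2$ implies $|E|\ge\theta|P|$. Next, the two children $P',P''$ of a
false cube are unions of its tiles, and they differ by a translation of one tile length in
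one coordinate. Lemma \ref{lem:shift} gives $w(P'')\le2^{L+1}w(P')$. So the average of $w$
on a child is at least $2^{-L-1}$ times its average on the parent.

Let $\Omega_1$ be the union of the maximal descendants $P'$ of $P$ with $w_{P'}<w_P/2$.
These satisfy $w_{P'}\ge2^{-L-2}w_P$, and $w\ge w_P/2$ almost everywhere outside
$\Omega_1$. Since $w(\Omega_1)\le w(P)/2$, we have $|\Omega_1|\le(1-\theta)|P|$. Repeating
the construction in each selected false cube, we obtain sets
$P=\Omega_0\supset\Omega_1\supset\cdots$ with
\[
 |\Omega_k|\le(1-\theta)^k|P|,\qquad
 w\ge2^{-k(L+2)}w_P\quad\text{a.e.\ on }P\setminus\Omega_k .
\]
Let $b=2^{\varepsilon(L+2)}=2^{\theta/4}\le1+\theta/4$. Then
\[
 \fint_P\Big(\frac{w_P}w\Big)^\varepsilon
 \le1+\sum_{k\ge0}(b^{k+1}-b^k)\frac{|\Omega_k|}{|P|}
 \le1+\frac\theta4\sum_{k\ge0}\Big(1-\frac{3\theta}4\Big)^k\le2.\qedhere
\]
\end{proof}

The exponent in Proposition \ref{prop:negative} does not improve as $K\to1$. To recover the
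correct behavior we apply the proposition to truncations of $w$, which magnify its small
oscillations.

\begin{lemma}\label{lem:trunc}
Suppose that \eqref{eq:FW} holds with $K=1+\delta$, where $0<\delta\le1$. For every
$\lambda>0$, the weight $u=(w-\lambda)^++\delta\lambda$ satisfies \eqref{eq:FW} with
constant $4$.
\end{lemma}

\begin{proof}
On any cube $S$ we have $M_Sw\ge\max\{w,w_S\}$ almost everywhere. Thus
$\fint_S(w-w_S)^+\le\delta w_S$, as observed in \cite{PR}. It follows that
\[
 u_S\le(w_S-\lambda)^++\delta w_S+\delta\lambda\le2(w_S-\lambda)^++2\delta\lambda .
\]
Therefore, almost everywhere on a cube $Q$,
\[
 M_Qu\le2(M_Qw-\lambda)^++2\delta\lambda\le2u+2(M_Qw-w).
\]
Since $\delta w\le u$, integration gives $\int_QM_Qu\le2u(Q)+2\delta w(Q)\le4u(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $f=\log w$. For a false cube $P$, choose $\lambda>0$ with
\[
 |P\cap\{w<\lambda\}|\le|P|/16\le|P\cap\{w\le\lambda\}|,
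\]
and put $m_P=\log\lambda$. Apply Proposition \ref{prop:negative} with $K=4$ to the weight
$u$ of Lemma \ref{lem:trunc}. The exponent $\varepsilon$ is then bounded below by an
absolute constant. Since $u=\delta\lambda$ on a set of measure at least $|P|/16$, we get
$(u_P/\delta\lambda)^\varepsilon\le32$. So $u_P\le C_0\delta\lambda$ with $C_0$ absolute.
Set $a=16C_0\delta$. By Chebyshev's inequality, $|P\cap\{w>(1+a)\lambda\}|\le|P|/16$.
Consequently the set $E_P=P\cap\{|f-m_P|>a\}$ satisfies
\[
 |E_P|\le|P|/8\qquad\text{for every false cube }P.
\]

We finish with the John--Str\"omberg argument \cite{St}, run on false cubes as in
\cite{Wik,CSS}. Select the maximal descendants $P'$ of $P$ with $|E_P\cap P'|>|P'|/4$. They
cover $E_P$ up to a null set, and their total measure is at most $|P|/2$. By maximality,
$|E_P\cap P'|\le|P'|/2$. Hence some point of $P'$ lies in neither $E_P$ nor $E_{P'}$, and
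so $|m_P-m_{P'}|\le2a$. Iteration gives
\[
 |P\cap\{|f-m_P|>2ka\}|\le2^{-k}|P|,\qquad k\ge0 .
\]
With $b=e^{1/10}$, it follows that
\[
 \fint_Pe^{|f-m_P|/(20a)}\le1+\sum_{k\ge0}(b^{k+1}-b^k)2^{-k}\le\sqrt2 .
\]
Jensen's inequality now gives $e^{|f_P-m_P|/(20a)}\le\sqrt2$. Multiplying the two bounds
proves the exponential estimate with $\tau=320C_0$. The BMO bound follows from one more
application of Jensen's inequality.
\end{proof}

\section{Proofs of Theorems \ref{thm:flat} and \ref{thm:all} and their sharpness}
\label{sec:main}

As in \cite{Ko,CR}, we pass from the exponential integrability of $\log w$ to the $A_p$
condition.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Take $\tau$ from Theorem \ref{thm:log}. Let $\beta=\tau\delta\le1$, $f=\log w$ and
$F=(f-f_Q)/\beta$. For $|s|\le1$ we have $e^{sF}\le1+sF+s^2(e^{|F|}-1)$. Since $F_Q=0$ and
$\fint_Qe^{|F|}\le2$, this gives
\begin{equation}\label{eq:moments}
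 \fint_Qw^t\le\exp(tf_Q+\beta^2t^2),\qquad|t|\le1/\beta .
\end{equation}
If $p\ge1+\beta$, both $t=1$ and $t=-1/(p-1)$ are allowed, and
\[
 w_Q\Big(\fint_Qw^{-\frac1{p-1}}\Big)^{p-1}
 \le\exp\Big(\beta^2+\frac{\beta^2}{p-1}\Big)=e^{\beta^2p'}.
\]
For $p=1+\beta$ we have $\beta^2p'=\beta(1+\beta)\le2\beta$.
\end{proof}

\begin{remark}
Since $e^{f_Q}\le w_Q$, estimate \eqref{eq:moments} also yields the reverse H\"older
inequality $\fint_Qw^t\le e\,(w_Q)^t$ for $1\le t\le1/(\tau\delta)$. For flat weights, this
is a dimension-free counterpart of \cite[Theorem 1.1]{PR}, where the range is
$t<1+1/(2^n\delta)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $K=[w]_{A_\infty}=1+\delta$, and take $C=\max\{2\tau,(1+\tau)C_1\}$. If
$\tau\delta\le1$, then the index \eqref{eq:index} satisfies $p\ge1+2\tau\delta$, and
Theorem \ref{thm:flat} gives $[w]_{A_p}\le e^{2\tau\delta}\le e^{p-1}$. Otherwise
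$K\le(1+\tau)\delta$, so $p\ge1+1/\varepsilon$ with $\varepsilon$ as in Proposition
\ref{prop:negative}. That proposition gives
$[w]_{A_p}\le[w]_{A_{1+1/\varepsilon}}\le2^{1/\varepsilon}\le e^{p-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Let $u(t)=|t|^a$. If $I$ is the first side of a cube $Q$, then
$M(w\chi_Q)(x)\le M(u\chi_I)(x_1)$. So it suffices to bound $[u]_{A_\infty}$ on the line.
By symmetry and scaling we may take $I=[b,1]$ with $-1\le b<1$, and then $u\le1$ on $I$. If
$b\ge0$, then $u_I\ge1/(1+a)$. If $b=-s<0$, Young's inequality gives $s\le s^{1+a}+a$,
whence
\[
 u_I=\frac{1+s^{1+a}}{(1+a)(1+s)}\ge\frac1{(1+a)^2}.
\]
On the line, $M$ is of weak type $(1,1)$ with constant $2$. Therefore, in both cases,
\[
 \fint_IM(u\chi_I)\le u_I+\int_{u_I}^1\frac{2u_I}\lambda\,d\lambda
 \le\big(1+4\log(1+a)\big)u_I .
\]
Thus $e^{\delta/4}\le1+a$. For $1<p\le1+a$ the function $w^{-1/(p-1)}$ is not locally
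integrable, so $[w]_{A_p}=\infty$. For $p>1+a$ and $a\le1$, the cube $[0,1]^n$ gives
\[
 \log[w]_{A_p}\ge-\log(1+a)-(p-1)\log\Big(1-\frac a{p-1}\Big)
 \ge\frac{a^2}6+\frac{a^2}{2(p-1)}\ge\frac{a^2p'}6 .
\]
As $a\ge\delta/4$, the proof is complete.
\end{proof}

\section{Applications to weighted Poincar\'e--Sobolev inequalities}\label{sec:PS}

We use the following consequence of a theorem of Claros \cite[Theorem 2.4]{Cl}, whose
version for cubes is recorded in \cite[Theorem 5.1]{CR}. Let $1\le\rho\le p<n$,
$w\in A_\rho$ and $\frac1p-\frac1s=\frac1{n\rho}$. Then, for every cube $Q$ and every
Lipschitz function $f$,
\begin{equation}\label{eq:Claros}
 \Big(\frac1{w(Q)}\int_Q|f-f_Q|^sw\Big)^{1/s}
 \le c_np^*[w]_{A_\rho}^{1/p}\,\ell(Q)\Big(\frac1{w(Q)}\int_Q|\nabla f|^pw\Big)^{1/p}.
\end{equation}
The cited theorem has an exponent at least as large as $s$ on the left, so
\eqref{eq:Claros} follows from it by H\"older's inequality.

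\begin{proof}[Proof of Corollary \ref{cor:PS}]
Theorem \ref{thm:all} gives $w\in A_\rho$ and
$[w]_{A_\rho}^{1/p}\le e^{(\rho-1)/p}\le e$. Now apply \eqref{eq:Claros} with $s=p_w^*$.
\end{proof}

\end{document}
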